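\documentclass[journal,onecolumn,12pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\wt}{\operatorname{wt}}

\begin{document}

\title{Quantum turbo codes that achieve the hashing bound, with and without entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wilde, Hsieh, and Babar showed that shared entanglement lets a quantum convolutional encoder be both recursive and non-catastrophic, and their simulations placed the resulting turbo codes about 1~dB from the hashing bound. Those codes consume entanglement at a constant rate, have sublinear distance, and come with no proof that decoding converges. Here, we prove that their architecture and their decoding algorithm achieve the whole interior of the hashing region of every Pauli channel, however small the positive entanglement consumption rate. The word error rate at blocklength $N$ is $2^{-\Omega(\log^2N)}$ after $O(\log\log N)$ iterations. We then show that a linear number of ebits is necessary for a threshold in the sense of density evolution, whatever the constituent encoders and interleavers. Finally, we remove the entanglement by means of a non-local decoding schedule. The resulting unassisted turbo codes have a bounded number of finite-memory stages, linear minimum distance, and an iterative decoder that achieves the hashing bound. On less noisy channels they approach the full quantum Gilbert--Varshamov bound and remain iteratively decodable. The best previous quantum turbo-like codes approach the weaker CSS bound and have no known efficient decoder.
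\end{abstract}

\section{Introduction}

Classical turbo codes combine finite-memory encoders, interleavers, and an iterative decoder \cite{BGT}. With a recursive inner encoder, a serial turbo code has a minimum distance that grows polynomially with its length \cite{KU}. With a non-catastrophic one, the iterative decoder receives the local information that it needs in order to start.

Poulin \textit{et al}.\ carried this theory over to stabilizer codes and found that a recursive quantum convolutional encoder is always catastrophic \cite{PTO} (see also Ref.~\cite{HW}). They thereby raised the question of whether a quantum turbo code can have both a growing distance and a convergent decoder. Wilde \textit{et al}.\ answered it in part by supplying the encoder with ebits \cite{WHB}. They exhibited entanglement-assisted quantum (EAQ) convolutional encoders having both properties, which lead to a distance of order $N^{1-2/d}$ when the outer free distance is $d$. They also introduced a quantum turbo decoder that exchanges extrinsic information. Their evidence for its convergence is numerical, as is that for later designs \cite{BNH,CBNH}.

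Progress without entanglement has come from accepting catastrophic encoders. Abbara and Tillich obtained polynomial distance in this way \cite{AT}. Zhang, building on work of Brehm and Resch, recently obtained linear distance near the Gilbert--Varshamov (GV) bound for CSS codes from a bounded number of interleaved accumulators and their inverses \cite{Zhang}. She left their decoding open. To our knowledge, no family of quantum turbo codes of positive rate has been proven to have a vanishing word error rate under iterative decoding, let alone up to the hashing bound.

More is known for other kinds of codes. Quantum polar codes achieve the hashing bound efficiently \cite{RSDR}. Wills \textit{et al}.\ constructed asymptotically good codes with linear-time encoding and decoding \cite{WLZH}. Standard concatenation \cite{Forney} would bring these to the hashing rate, but they use order $\log N$ levels of encoding and their distance is far from the GV bound. The LDPC ensemble of Mittal \textit{et al}.\ approaches both the GV bound and the hashing bound, but the latter result does not come with an efficient decoder \cite{MSTW}. None of these results tells us what a turbo code can do.

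\section{Summary of Results}

Throughout, the channel is a memoryless Pauli channel whose error distribution $p$ has entropy $H$, and logarithms are base two. The interior of the hashing region consists of the quantum communication rates $Q>0$ and entanglement consumption rates $E>0$ with
\begin{equation}
Q<1-H+E,\qquad Q<1-H/2. \label{eq:region}
\end{equation}
We obtain the following results.
\begin{enumerate}
\item Every pair in (\ref{eq:region}) is achieved by a serial turbo code of the kind proposed in Ref.~\cite{WHB}, under the decoder proposed there (Theorem~\ref{thm:ea}). The inner encoder is time-invariant, recursive, and non-catastrophic, and it has two memory qubits. The distance is $\Omega(N^{1-2/d})$ for any prescribed $d\geq3$. The proof treats the exact forward-backward algorithm, with no windowing.

\item With a sublinear number of ebits, no Clifford encoding network has a density-evolution threshold on a channel of full support (Theorem~\ref{thm:nogo}). Any positive ebit rate suffices for one (Corollary~\ref{cor:window}). The no-go theorems of Refs.~\cite{PTO,WHB} concern a single encoder, whereas this one allows any number of them, catastrophic or not.

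\item Entanglement is nevertheless unnecessary for reliable iterative decoding. For $0<\delta<1/2$, with $H_2$ the binary entropy, let
\begin{equation}
\Phi(H,\delta)\equiv
\begin{cases}
H_2(\delta)+\delta\log3, & H\leq-\log(1-\delta),\\[2pt]
H+\delta\log\dfrac{3}{2^H-1}, & \text{otherwise.}
\end{cases} \label{eq:phi}
\end{equation}
For every $Q<1-\Phi(H,\delta)$, there are unassisted multi-stage turbo codes of rate at least $Q$ and distance at least $\delta N$ that can be decoded reliably in $O(N\log\log N)$ operations (Theorem~\ref{thm:main}).
\end{enumerate}

Letting $\delta\rightarrow0$ in the third result gives every rate below the hashing bound $1-H$, with linear distance and no ebits. The first line of (\ref{eq:phi}) is the quantum GV bound. At rate $1/2$, for example, it permits $\delta=0.074$ together with depolarizing noise of strength $0.011$, while the bound approached in Ref.~\cite{Zhang} is $\delta\approx0.0417$.

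These results are asymptotic. As in Forney's concatenated codes \cite{Forney}, we approach the limiting rate by choosing a large constant frame size, and the decoding cost per qubit is exponential in that constant. We make no claim about short blocklengths.

The paper proceeds as follows. Section~\ref{sec:block} fixes notation and selects two block codes. Sections~\ref{sec:conv} and~\ref{sec:turbo} construct the inner encoder and the turbo code, and Section~\ref{sec:decode} analyzes the decoder. Section~\ref{sec:nogo} proves the no-go theorem, and Section~\ref{sec:unassisted} removes the entanglement. The appendices contain the combinatorial arguments for the minimum distance.

\section{EAQ Codes}
\label{sec:block}

We represent an $n$-qubit Pauli operator, up to phase, by its \textit{label} in $\mathbb{F}_2^{2n}$, and we write labels additively. The encoder of an EAQ code \cite{BDH} is a Clifford unitary $V$ acting on information qubits, $a$ ancillas, and $c$ halves of ebits. Each physical error has a unique form $(L:S:B)V$, where $L$, $S$, and $B$ act on these three registers. Its syndrome consists of the $X$ part of $S$ and all of $B$, and so has $a+2c$ bits. The errors with zero syndrome are \textit{undetected}, and they fall into the cosets
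\[
C(L)\equiv\{(L:S^z:0)V\ :\ S^z\in\{I,Z\}^a\}.
\]
An undetected error is \textit{harmful} if $L\neq0$. The minimum distance is the least weight of a harmful error. The Clifford group is transitive on non-zero labels, so that for a uniformly random $V$ and any fixed $f\neq0$,
\begin{equation}
\Pr\{f\text{ is undetected}\}\leq2^{-(a+2c)}. \label{eq:hash}
\end{equation}

Our \textit{outer code} is an unassisted $[[n_o,k_o]]$ code in which every non-zero undetected error has weight at least $d\geq3$. We write $C_o$ for its set of undetected errors. By (\ref{eq:hash}) and the union bound, $n_o-k_o=O(d\log n_o)$ suffices. Its rate can therefore be as close to one as we like.

We also need a \textit{frame code} $V$. If the channel applies the error $e$ to it, define
\[
\psi(L)\equiv\frac{\sum_{f\in C(L)}p(e+f)}{\sum_{f\in C(0)}p(e+f)},\qquad
\rho\equiv\sum_{L\neq0}\psi(L),
\]
where $p$ also denotes the product distribution. Thus $\rho$ gives the posterior odds against the true logical error. The next lemma is a random coding bound in the style of Gallager \cite{Gallager}.

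\begin{lemma}
\label{lem:frame}
Let $H<H'\leq2$ and $z\equiv(2^{H'}-1)/3$. There are $s\in(0,1)$ and $\kappa>0$ with the following property. Whenever $a+c\leq n$ and $a+2c\geq H'n$, some $n$-qubit encoder $V$ with $a$ ancillas and $c$ ebits satisfies
\begin{equation}
\epsilon\equiv\Ex\rho^s\leq3\cdot2^{-\kappa n},\qquad
\sum_{f\text{ undetected}}z^{\wt f}\leq4. \label{eq:frame}
\end{equation}
\end{lemma}

\begin{IEEEproof}
Choose $V$ uniformly. The quantity $\rho$ is at most the sum of $p(e+f)/p(e)$ over undetected $f\neq0$. By (\ref{eq:hash}), its mean over $V$ is at most $2^{-H'n}/p(e)$. Concavity gives
\[
\Ex_V\Ex_e\,\rho^s\leq2^{-sH'n}\Big(\sum_xp(x)^{1-s}\Big)^n\equiv2^{-\kappa n},
\]
and $\kappa=s(H'-H)+O(s^2)$ is positive for small $s$. The terms with $f\neq0$ in the second sum in (\ref{eq:frame}) have total mean at most $2^{-H'n}(1+3z)^n=1$. By Markov's inequality, each condition in (\ref{eq:frame}) fails with probability at most $1/3$.
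\end{IEEEproof}

\section{An EAQ Convolutional Encoder with Two Memory Qubits}
\label{sec:conv}

Our inner encoder places a systematic accumulator, like that of a classical irregular repeat-accumulate code \cite{JKM}, in front of the frame code. Let $V$ have $k+2$ information qubits, so that $n=k+2+a+c$. The seed transformation $U$ acts on two memory qubits $m_1,m_2$, on $k$ information qubits, on two ebit halves $e_1,e_2$, and on the ancillas and ebits of $V$. It consists of four steps:
\begin{enumerate}
\item Apply a CNOT from each information qubit to $m_1$.
\item Apply a CNOT from each information qubit to $m_2$, with a Hadamard gate on the control before and after.
\item Apply CNOTs from $m_1$ to $e_1$ and from $m_2$ to $e_2$.
\item Keep $e_1,e_2$ as the output memory. Encode the information qubits together with $m_1,m_2$ by $V$, producing $n$ physical qubits.
\end{enumerate}

\subsection{State Diagram}

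The state diagram has an edge for each input in which the ebit labels vanish and the ancilla labels lie in $\{I,Z\}$ \cite{WHB}. For $\sigma\in\mathbb{F}_2^2$, let $X^\sigma$ be the memory label with $X$ part $\sigma$ and no $Z$ part. Let the logical label be $u=(u_1,\ldots,u_k)$, with each $u_i\in\mathbb{F}_2^2$ listing its $X$ and $Z$ parts.

Starting from the memory state $X^\sigma$, the first two steps leave $u$ unchanged and add its $X$ and $Z$ parities to the $X$ parts of $m_1$ and $m_2$. The third step copies these $X$ parts. Hence the edges leaving $X^\sigma$ lead to $X^{\sigma'}$, with
\begin{equation}
\sigma'=\sigma+\sum_iu_i,\qquad\text{physical label}\in C(u:X^{\sigma'}), \label{eq:edge}
\end{equation}
where $C(\cdot)$ refers to $V$. The physical label can vanish only if $(u,\sigma')=0$.

\subsection{Non-catastrophicity and Recursiveness}

Consider an edge of zero physical weight, leaving any of the sixteen memory states. The label entering $V$ is zero. The output memory label is a copy of the $X$ parts of $m_1,m_2$, so it is zero too. Since $U$ is invertible, the entire input is zero. The only edge of zero physical weight is thus the trivial loop at the identity, and the encoder is non-catastrophic.

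By (\ref{eq:edge}), a logical input of weight one takes the identity state to some $\sigma\neq0$. The memory stays there as long as the logical input is zero. Every later frame then has positive physical weight, for every choice of $Z$ labels on the ancillas. So the encoder is also recursive.

\section{EAQ Turbo Codes}
\label{sec:turbo}

Let $T$ be a large multiple of $n_o$, and set
\[
M\equiv kT,\qquad W\equiv\lceil\log^2T\rceil,\qquad J\equiv\lceil\log W\rceil.
\]
The outer encoder applies the outer code to $M/n_o$ blocks. It is a memoryless, and hence non-catastrophic, convolutional encoder. The interleaver joins its $M$ outputs by \textit{wires} to the information inputs of $T$ frames of $U$.

We initialize the memory with two ebit halves. We terminate with $W$ further frames whose information inputs are also ebit halves, and we then transmit the two memory qubits. The code has $N=n(T+W)+2$ physical qubits and $Mk_o/n_o$ information qubits, and it consumes $(c+2)(T+W)+kW+2$ ebits.

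We restrict the interleaver as follows. Divide the frames into \textit{segments} of $W$ consecutive frames, the last possibly shorter. Form a multigraph $\Gamma$ whose vertices are the segments and the outer blocks. Its edges are the wires, together with one \textit{link} between each two consecutive segments. The interleaver is \textit{spread} if $\Gamma$ has no cycle of length at most $6J$, where parallel edges count as a cycle. Appendix~\ref{app:interleaver} proves the following.

\begin{lemma}
\label{lem:spread}
For large $T$, spread interleavers exist, and at least half of them give minimum distance $\Omega(N^{1-2/d})$.
\end{lemma}

The decoder is that of Ref.~\cite{WHB}. In each iteration, the inner decoder combines the channel model, its syndrome, and independent \textit{a priori} distributions on the wires, which are initially uniform. It computes the exact extrinsic distribution on each wire. The outer decoder does the same with these distributions and its own syndrome, and its output is the next \textit{a priori} information. At the end, it returns the most likely error on each information qubit. One iteration takes $O(N)$ arithmetic operations.

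\begin{theorem}
\label{thm:ea}
Let $Q,E>0$ satisfy (\ref{eq:region}), and let $d\geq3$. There are a fixed outer code and a fixed seed transformation $U$ such that, for all large $T$, the following hold.
\begin{enumerate}
\item The turbo code has rate at least $Q$ and entanglement consumption rate at most $E$.
\item With any spread interleaver, the word error rate after $J=O(\log\log N)$ iterations is $2^{-\Omega(\log^2N)}$.
\item With at least half of the spread interleavers, the minimum distance is $\Omega(N^{1-2/d})$.
\end{enumerate}
\end{theorem}

We first choose the parameters. By (\ref{eq:region}), there are $H'>H$ and $0\leq E'<E$ with $E'\leq H'/2$ and $Q<1-H'+E'$. Fix an outer code with $(1-H'+E')k_o/n_o>Q$. Apply Lemma~\ref{lem:frame} with $c=\lfloor E'n\rfloor$ and $a=\lceil H'n\rceil-2c$. Then $k/n\rightarrow1-H'+E'$, and we can fix $n$ so large that $kk_o/(nn_o)>Q$, $(c+2)/n<E$, and
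\begin{equation}
\epsilon\leq\frac{1}{30\,k^2\,2^{n_o}}. \label{eq:eps}
\end{equation}
This gives the first claim. The third is Lemma~\ref{lem:spread}. The next section derives the second from (\ref{eq:eps}) alone.

\section{Convergence of the Quantum Turbo Decoding Algorithm}
\label{sec:decode}

Lentmaier \textit{et al}.\ bounded classical word error rates by showing that errors decay doubly exponentially while the messages remain independent \cite{LTZC}. We follow that plan, but the messages of the exact decoder are not independent, because each depends on the whole trellis. We therefore bound them by monotone recursions and then dominate those recursions by local ones.

\subsection{Monotone Bounds on the Messages}

Fix the channel error. It determines a true label on every wire, and we measure all labels relative to the true ones. We normalize each message so that its value at zero is one. This is possible because the true configuration always has positive weight. The \textit{odds} of a message are its largest value at a non-zero label. Let $A_w$ and $\Lambda_w$ be the odds of the messages entering and leaving the inner decoder on wire $w$, and put $A_w^+\equiv\max\{1,A_w\}$.

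The errors consistent with the inner syndrome correspond to the paths (\ref{eq:edge}) with $\sigma_0=0$ and with $u_t=0$ in the terminating frames. After summing over $Z$ labels on the ancillas, a path has weight proportional to
\[
\chi(\sigma_{T+W})\prod_t\psi_t(u_t:X^{\sigma_t})\prod_w\mu_w(u_w).
\]
Here $\mu_w$ is the \textit{a priori} message, and $\psi_t$ is the function $\psi$ for the error on frame $t$. The factor $\chi$ is the likelihood ratio for the two final qubits. It satisfies $\chi(0)=1$ and $\chi\leq p_{\min}^{-2}$, where $p_{\min}$ is the least positive value of $p$. The variables $\rho_t$ belonging to the frames are independent, with $\Ex\rho_t^s=\epsilon$.

Writing $w\in t$ for the wires entering frame $t$, define
\[
G_t\equiv\rho_t\prod_{w\in t}A_w^+,\qquad
F_t\equiv\rho_t\sum_{w\in t}A_w\prod_{w'\in t,\,w'\neq w}A_{w'}^+ .
\]
Note that $F_t\leq kG_t$. A transition is determined by $(u_t,\sigma_t)$. The zero transition has weight one, all others have total weight at most $G_t$, and those with $u_t\neq0$ have total weight at most $F_t$.

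Let $\alpha_t$ and $\beta_t$ be the odds of the forward and backward messages on $\sigma_t$. A transition between the zero state and a non-zero state requires $u_t\neq0$. Keeping only the zero transition in each denominator, we obtain
\begin{equation}
\alpha_t\leq G_t\alpha_{t-1}+F_t,\qquad\beta_{t-1}\leq G_t\beta_t+F_t, \label{eq:fb}
\end{equation}
with $\alpha_0=0$ and $\beta_{T+W}\leq p_{\min}^{-2}$.

If a wire $w\in t$ has a non-zero label, then by (\ref{eq:edge}) so does $\sigma_{t-1}$, $\sigma_t$, or another wire of the frame. This is where recursiveness enters. It gives
\begin{equation}
\Lambda_w\leq G_t^{(w)}(\alpha_{t-1}+\beta_t+\alpha_{t-1}\beta_t)+F_t^{(w)}, \label{eq:inner}
\end{equation}
where the superscript means that $w$ is omitted from the definition. The reply of the outer block containing $w$ satisfies
\begin{equation}
A_w\leq\sum_{x\in C_o:\,x_w\neq0}\ \prod_{w'\neq w:\,x_{w'}\neq0}\Lambda_{w'}. \label{eq:outer}
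\end{equation}
Finally, all decisions of that block are correct if
\begin{equation}
\sum_{0\neq x\in C_o}\ \prod_{w:\,x_w\neq0}\Lambda_w<1, \label{eq:decide}
\end{equation}
because the block then assigns probability greater than $1/2$ to its true configuration.

\subsection{Local Majorants}

Let $\theta\equiv(k+p_{\min}^{-2})2^{-W}$. We define barred variables, starting with $\bar A_w^0=1$. In iteration $j$, form $\bar G_t$ and $\bar F_t$ from $\bar A^{j-1}$, and for $t\leq T$ set
\[
\bar\alpha_t\equiv\theta+\sum_{i=0}^{W-1}\bar F_{t-i}\prod_{t-i<t'\leq t}\bar G_{t'},\qquad
\bar\beta_t\equiv\theta+\sum_{i=1}^{W}\bar F_{t+i}\prod_{t<t'<t+i}\bar G_{t'},
\]
omitting terms with $t-i<1$. Then define $\bar\Lambda^j$ and $\bar A^j$ by the right-hand sides of (\ref{eq:inner}) and (\ref{eq:outer}), with bars throughout.

Let $\mathcal{G}$ be the event that
\begin{equation}
\prod_{t\in I}\bar G_t\leq2^{-|I|} \label{eq:good}
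\end{equation}
in every iteration $j\leq J$ and for every interval $I$ of frames with $W\leq|I|<2W$. Longer intervals split into such pieces, so that $\mathcal{G}$ implies (\ref{eq:good}) whenever $|I|\geq W$.

On $\mathcal{G}$, the barred variables dominate the true ones. Indeed, suppose that $A\leq\bar A^{j-1}$ at the start of iteration $j$. Replace $G,F$ by $\bar G,\bar F$ in (\ref{eq:fb}) and unroll it. The terms not listed in $\bar\alpha_t$ or $\bar\beta_t$ add up to at most $k\sum_{i>W}2^{-i}+p_{\min}^{-2}2^{-W}=\theta$. The boundary term is small because the $W$ terminating frames follow frame $T$. Monotonicity of (\ref{eq:inner}) and (\ref{eq:outer}) completes the induction.

The barred variables also have the following independence properties, for $j\leq J$ and without conditioning on $\mathcal{G}$:
\begin{itemize}
\item For an interval $I$ of at most $2W+1$ frames, all the variables $\rho_t$ and $\bar A_w^{j-1}$ with $w\in t\in I$ are mutually independent.
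\item The variables $\bar\Lambda_w^j$ on the wires of one outer block are mutually independent.
\end{itemize}
To see this, note that a frame within distance $W$ of frame $t$ lies in the same segment or an adjacent one. By induction, $\bar\Lambda_w^j$ depends only on the $\rho_t$ in segments reached by non-backtracking walks of length at most $3j-1$ that first cross $w$ away from its outer block. Likewise, $\bar A_w^j$ depends only on segments reached by such walks of length at most $3j$ that first cross $w$ in the other direction.

The interval $I$ meets at most three consecutive segments, so we can start all of its walks from one of them by prefixing at most one link. If two of the variables in either list depended on a common $\rho_t$, there would be two distinct non-backtracking walks with the same endpoints, each of length at most $3J$. Their union would contain a cycle of length at most $6J$, which a spread interleaver excludes.

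\subsection{Doubly Exponential Decay}

Put $q_j\equiv\max_w\Ex(\bar A_w^j)^s$ and $\lambda_j\equiv\max_w\Ex(\bar\Lambda_w^j)^s$, so that $q_0=1$. Take $T$ large enough that $\theta^s\leq1/2$. We claim that, for $1\leq j\leq J$,
\begin{equation}
q_j\leq4^{n_o}\lambda_j^2\leq\frac{1}{2k}\max\{q_{j-1},\theta^s\}^2. \label{eq:square}
\end{equation}
We argue by induction, using independence and $(x+y)^s\leq x^s+y^s$. Write $q=q_{j-1}\leq1$. The $s$th moment of $\max\{1,\bar A_w^{j-1}\}$ equals one if $j=1$, and otherwise is at most $1+q\leq1+1/k$. Therefore
\[
\Ex\bar G_t^s\leq3\epsilon\leq1/4,\qquad\Ex\bar F_t^s\leq3\epsilon kq,
\]
and the same bounds hold with one wire omitted. Summing a geometric series shows that $\Ex\bar\alpha_t^s$ and $\Ex\bar\beta_t^s$ are at most $y\equiv\theta^s+4\epsilon kq\leq1$. Then (\ref{eq:inner}) gives
\[
\lambda_j\leq3\epsilon(2y+y^2)+3\epsilon kq\leq18\epsilon k\max\{q,\theta^s\}\leq1.
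\]
The sum in (\ref{eq:outer}) has at most $4^{n_o}$ terms, each with at least $d-1\geq2$ independent factors. This gives the first inequality in (\ref{eq:square}), and (\ref{eq:eps}) gives the second.

Iterating (\ref{eq:square}) yields
\begin{equation}
4^{n_o}\lambda_j^2\leq\max\{2^{1-2^j},\theta^s\}. \label{eq:decay}
\end{equation}
The left-hand side also bounds the $s$th moment of the barred version of the sum in (\ref{eq:decide}). By Markov's inequality, it bounds the probability that $\mathcal{G}$ holds and a given outer block errs in iteration $j$. Markov's inequality also shows that each instance of (\ref{eq:good}) in the definition of $\mathcal{G}$ fails with probability at most $4^{-|I|}2^{s|I|}\leq2^{-W}$. Since $2^J\geq W$, the word error rate is at most
\[
JW(T+W)2^{-W}+M\max\{2^{1-W},\theta^s\}=2^{-\Omega(\log^2N)}.
\]
This completes the proof of Theorem~\ref{thm:ea}.

The same argument covers the windowed decoder used in density evolution \cite{RU}. That decoder computes each inner extrinsic message from its own frame and the $W_0$ frames on either side, with uniform messages on the memory at the two ends.

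\begin{corollary}
\label{cor:window}
Fix $j,W_0\geq1$. For the codes of Theorem~\ref{thm:ea} with spread interleavers and large $T$, the windowed decoder errs on each information qubit with probability at most $\max\{2^{1-2^j},4^{-W_0}\}$ after $j$ iterations.
\end{corollary}

\begin{IEEEproof}
At the right end of a window, $\beta=1$. In its leftmost frame the incoming memory label is arbitrary. With the ebit labels fixed, however, the map from the memory and information labels to the label entering $V$ is a bijection, and the output memory still has the form $X^\sigma$. Thus $\alpha_t\leq G_t$ in that frame. The majorants are now valid for every channel error if we replace $\theta$ by the product of the $\bar G_t$ over the corresponding side of the window. This product has $s$th moment at most $4^{-W_0}$, and the independence properties are unchanged. Hence (\ref{eq:decay}) holds with $4^{-W_0}$ in place of $\theta^s$.
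\end{IEEEproof}

\section{Local Decoding Requires a Linear Number of Ebits}
\label{sec:nogo}

Corollary~\ref{cor:window} holds for arbitrarily small $E>0$. We now show that no choice of encoders achieves the same at $E=0$.

Consider any encoder composed of Clifford seeds, each acting on at most $b$ qubits. Its factor graph has a label on every qubit line. A seed contributes the indicator that its output label is the image of its input label. A physical output contributes $p$, and an information input contributes a constant. An ancilla or an ebit contributes the indicator that its label agrees with the measured syndrome.

A \textit{local decoder of depth $R$} unrolls this graph into a tree rooted at an information qubit. It keeps at most $R$ seeds along each branch and puts a constant factor on each line that it cuts. It then returns the most likely root label on this tree, breaking ties at random. A turbo decoder with a fixed number of iterations and fixed windows is of this form. The \textit{qubit error rate} is the error probability averaged over the information qubits.

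\begin{theorem}
\label{thm:nogo}
Suppose that $p$ has full support. Fix $b$, and consider a sequence of such encoders with $K\rightarrow\infty$ information qubits and $o(K)$ ebits. There is an $\eta>0$ such that, for every $R$, the qubit error rate of any local decoders of depth $R$ has limit superior at least $\eta$ along the sequence.
\end{theorem}

\begin{IEEEproof}
Let $d_i$ be the least weight of an undetected error $f$ whose logical label is non-zero on qubit $i$. The errors $e$ and $e+f$ have the same syndrome and call for different decisions. Every decoder therefore errs on qubit $i$ with probability at least
\begin{equation}
\frac12\sum_e\min\{p(e),p(e+f)\}\geq\frac12\,p_{\min}^{d_i}. \label{eq:floor}
\end{equation}

Now suppose that the tree of qubit $i$ contains no ebit and that its root marginal is non-uniform for some syndrome. We show that $d_i\leq(2b)^{R+1}$, using the Fourier duality of factor graphs \cite{ForneyNormal}. The marginal has a non-zero Fourier coefficient at some label $y\neq0$, where characters are defined by the symplectic product. Expand every factor in characters and sum over the labels on the lines. Some term survives. Hence there is a labeling of the tree, equal to $y$ at the root, that lies in the Fourier support of every other factor.

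For a constant factor this support is $\{0\}$, and for an ancilla it is $\{I,Z\}$. For a seed it is again the graph of the seed, because a Clifford transformation preserves the symplectic product. So the labeling is consistent at every seed of the tree. It vanishes on the cut lines and on all information inputs except the root.

Assign to each line of the actual encoder the sum of the labels of its copies in the tree. Each seed then carries a sum of consistent labelings, which is consistent. The result is an undetected error with logical label $y$ on qubit $i$. Its weight is at most the number of physical outputs in the tree, which is at most $(2b)^{R+1}$.

There are two cases. If, for some $D$, the fraction of qubits with $d_i\leq D$ has positive limit superior, then (\ref{eq:floor}) gives a bound independent of $R$. Otherwise, fix $R$. Only $o(K)$ qubits have $d_i\leq(2b)^{R+1}$, and only $o(K)$ have an ebit in their tree. All the others have uniform marginals, so that the qubit error rate tends to $3/4$.
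\end{IEEEproof}

Gauge qubits and classical bits contribute constant factors, so the proof also covers the encoders considered in Ref.~\cite{WHB} that act on those resources. An ebit is different because its factor is a point mass, whose Fourier transform has full support.

\section{Unassisted Turbo Codes}
\label{sec:unassisted}

Theorem~\ref{thm:nogo} leaves room for a decoder that starts on a small part of the block and works through the rest. We construct a code for such a decoder. By a \textit{multi-stage turbo code} we mean a serial concatenation of convolutional encoders separated by interleavers, in which the number of stages, the frame sizes, and the memories are bounded independently of $N$. We allow the seed transformation of a stage to vary from frame to frame.

\begin{theorem}
\label{thm:main}
Let $0<\delta<1/2$ and $0<Q<1-\Phi(H,\delta)$. There is an infinite family of multi-stage turbo codes that use no shared entanglement and have rate at least $Q$ and minimum distance at least $\delta N$. Each stage has at most two memory qubits. The iterative decoder described below uses $O(N\log\log N)$ arithmetic operations and has word error rate $2^{-\Omega(\log^2N)}$.
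\end{theorem}

The rest of this section gives the proof. The function $H'\mapsto H'+\delta\log[3/(2^{H'}-1)]$ is convex. Its minimum is $H_2(\delta)+\delta\log3$, attained at $H'=-\log(1-\delta)$. Its infimum over $H'>H$ is therefore $\Phi(H,\delta)$, and we can fix $H'\in(H,1)$ with
\[
Q<1-H'-\zeta,\qquad\zeta\equiv\delta\log(1/z),\qquad z=(2^{H'}-1)/3.
\]
Use Lemma~\ref{lem:frame} with $c=0$ and $a=\lceil H'n\rceil$. Choose the outer code, and then $n$, so that (\ref{eq:eps}) holds and
\begin{equation}
Q_0\equiv\frac{kk_o/n_o-2}{n}>Q+\zeta+\frac2n. \label{eq:slack}
\end{equation}

\subsection{Chaining}

Call the turbo code of Section~\ref{sec:turbo}, with these parameters and a spread interleaver, a \textit{packet}. It encodes $K_0=kTk_o/n_o$ qubits and needs $c_0=2T+O(W)$ ebits. Alice sends $T$ packets and prepares all of their Bell pairs herself from ancillas. For $i\geq2$, she places the receiver's halves for packet $i$ among the information qubits of packet $i-1$. She fills the corresponding $c_0$ positions of the last packet with ancillas. This leaves $K=T(K_0-c_0)$ \textit{payload} positions.

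Once Bob has decoded packet $i-1$ correctly, he holds noiseless ebit halves for packet $i$ and can run the turbo decoder on it. This is the catalytic use of entanglement of Brun \textit{et al}.\ \cite{BDH}, applied to polar codes in Ref.~\cite{DGMS}. It remains to deliver the $c_0$ halves for the first packet with a bounded number of finite-memory stages.

\subsection{Starting the Chain}

We protect each of those halves with a three-level version of Shor's code \cite{Shor}. Let $\ell\equiv\lceil3\log\log T\rceil$ and $m\equiv2^\ell$. Alice applies a bit-flip repetition code of length $m$, then a phase-flip repetition code of length $m$ to each resulting qubit, and then a bit-flip repetition code of length $\ell$. She puts each of the $\ell m^2$ outputs in its own copy of $V$, filling the other inputs with ancillas.

Bob first decodes each copy of $V$ by maximum likelihood. The copies fail independently, each with probability at most $\Pr\{\rho\geq1\}\leq\epsilon\leq1/64$. He then takes majority votes, level by level. At each level, errors of the other type combine by parity, and distinct blocks are independent. Counting ties as failures, we obtain the following bounds.
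\begin{enumerate}
\item After the votes of length $\ell$, a bit flip has probability at most $(2\sqrt\epsilon)^\ell\leq m^{-2}$. A phase flip has probability at most $[1-(31/32)^\ell]/2$.
\item After the phase-flip votes, a bit flip has probability at most $1/m$. By Hoeffding's inequality, a phase flip has probability at most $\exp[-m(31/32)^{2\ell}/2]\leq\exp(-m^{0.9}/2)$.
\item After the last vote, the two probabilities are at most $(2/\sqrt m)^m$ and $m\exp(-m^{0.9}/2)$.
\end{enumerate}
Since $m\geq\log^3T$, all $c_0$ halves arrive intact except with probability $2^{-\Omega(\log^2T)}$. They occupy $c_0n\ell m^2=o(T^2)$ physical qubits.

The resulting \textit{chain} is an unassisted stabilizer code of length $N=(n+o(1))T^2$, and $K/N\rightarrow Q_0$. Its decoder can fail only if one of the initial halves is wrong or if some packet would fail with noiseless ebits. By Section~\ref{sec:decode} and the union bound, this has probability $2^{-\Omega(\log^2N)}$. The total cost is $O(NJ)$ operations.

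The chain has six stages: Bell-pair preparation, three repetition stages, the outer encoders, and the inner encoders together with the separate copies of $V$. Each stage handles all of its blocks in one pass and lets the other qubits through unchanged. A repetition encoder of any length needs one memory qubit, and $U$ needs two. At a boundary between blocks, the stage swaps its memory out and loads new qubits.

\subsection{Minimum Distance}

The chain has low-weight harmful errors, but it has few of them. An undetected error of the chain is undetected in every copy of $V$. There are at most $N/n$ such copies, and only the $2T$ final memory qubits lie outside them. Since $z\leq1$, the second bound in (\ref{eq:frame}) shows that the number of undetected errors of weight at most $\delta N$ is at most
\begin{equation}
z^{-\delta N}\,4^{N/n}\,4^{2T}=2^{(\zeta+2/n+o(1))N}. \label{eq:count}
\end{equation}
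We remove the harmful ones by precoding the payload. Appendix~\ref{app:precoder} proves the following lemma, by applying the construction of Mittal \textit{et al}.\ \cite{MSTW} to the codes of Zhang \cite{Zhang}.

\begin{lemma}
\label{lem:precoder}
Let $0<r<r'<1$. For all large multiples $K'$ of some constant, there is a random unassisted multi-stage turbo code of length $K'$ and rate at least $1-r'$, with at most one memory qubit per stage, for which each fixed label is harmful with probability at most $2^{-rK'}$.
\end{lemma}

By (\ref{eq:slack}), we can choose $r<r'$ with $rQ_0>\zeta+2/n$ and $(1-r')Q_0>Q$. Take $K'=K-O(1)$, and fill the unused payload positions with ancillas. A harmful error of the complete code is an undetected error of the chain whose payload label is harmful for the precoder. By (\ref{eq:count}), the expected number of these with weight at most $\delta N$ is at most
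\[
2^{(\zeta+2/n-rQ_0+o(1))N}<1.
\]
Some precoder therefore gives minimum distance greater than $\delta N$, and the overall rate exceeds $Q$ for large $T$. After decoding the chain, Bob inverts the precoder in $O(N)$ operations, which does not increase the word error rate. This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion and Open Questions}

We have proven that the EAQ turbo architecture and decoder of Wilde \textit{et al}.\ achieve the hashing region. We have also determined the role of entanglement in such codes. A local decoder needs a positive ebit rate, and any positive rate is enough. If the decoder may work sequentially through the block, then no entanglement is needed either for the hashing rate or for a distance near the quantum GV bound.

Several questions remain. Theorem~\ref{thm:main} reaches the GV bound only when $H\leq-\log(1-\delta)$, and we do not know whether one iteratively decoded turbo code can approach the GV and hashing bounds together. Our decoder does not use the precoder's syndrome, and we have not shown that it corrects a linear number of adversarial errors. It would also be useful to know whether Theorem~\ref{thm:ea} holds with unrestricted random interleavers, whether small frames can replace our large ones, and whether Theorem~\ref{thm:main} holds with time-invariant stages.

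\appendices

\section{Spread Interleavers and Their Minimum Distance}
\label{app:interleaver}

We prove Lemma~\ref{lem:spread}. We combine a switching argument of the kind used by Erd\H{o}s and Sachs \cite{ES} with the counting method of Kahale and Urbanke \cite{KU}.

Put $g=6J$. Call two wires \textit{far} if each endpoint of one is at distance greater than $g$ in $\Gamma$ from each endpoint of the other. The degrees of $\Gamma$ are $O(W)$. For large $T$, at most $2^{O((\log\log T)^2)}\leq M/4$ wires therefore fail to be far from a given one.

To \textit{switch} two far wires, exchange their inner ends. A new cycle of length at most $g$ cannot use just one of the new wires, since the rest of it would be a short path between the old ones. For the same reason, if it uses both, its two remaining paths each join the two ends of one old wire. Its length is then the sum of the lengths of two old cycles. In particular, switching preserves spreadness.

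If an interleaver is not spread, switch a wire on a shortest cycle with a far wire. Such a wire exists because the links alone form a path. The switch reduces the number of shortest cycles and creates no shorter one. Repetition yields a spread interleaver.

Now draw a spread interleaver uniformly, and condition on fewer than $M/4$ of its wires. If it also contains a specified further wire, we can switch that wire with any of at least $M/2$ far wires outside the conditioned set. The outcome determines both the original interleaver and the switch. The specified wire thus has conditional probability at most $2/M$. It follows that any $\omega\leq M/4$ specified wires are all present with probability at most $(2/M)^\omega$.

Let $64kD\leq M$. A harmful error of weight at most $D$ gives a non-zero word $x\in C_o^{M/n_o}$ on the wires. By (\ref{eq:edge}), at most $D$ frames are \textit{active}, meaning that $(u_t,\sigma_t)\neq0$. Hence $\omega\equiv\wt x\leq kD$.

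Let $i_1<\cdots<i_\omega$ be the inner positions of the non-zero symbols, and set $i_{\omega+1}=M+1$. Call an index $h\leq\omega$ \textit{closed} if the first $h$ of these symbols sum to zero. The first index is not closed, and no two consecutive indices are closed, so the number $v$ of closed indices is at most $\omega/2$. If $h$ is not closed, every position in $[i_h,i_{h+1})$ lies in an active frame. The corresponding gaps $i_{h+1}-i_h$ thus sum to at most $kD$.

The set of positions is determined by which indices are closed, by their positions, and by these gaps. The number of possible sets is at most
\[
\sum_{v\leq\omega/2}\binom{\omega}{v}\binom{M}{v}\binom{kD}{\omega-v}
\leq\frac{(MkD)^{\omega/2}}{\omega!}\sum_v\binom{\omega}{v}^2
\leq\frac{4^\omega(MkD)^{\omega/2}}{\omega!}.
\]
There are $\omega!$ ways to map the support of $x$ onto each set. So a fixed $x$ activates at most $D$ frames with probability at most $(64kD/M)^{\omega/2}$.

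At most $(4^{n_o}M)^h$ words have exactly $h$ non-zero blocks, and each has $\omega\geq dh$. The probability that the minimum distance is at most $D$ is therefore at most
\[
\sum_{h\geq1}\Big[4^{n_o}M\,(64kD/M)^{d/2}\Big]^h.
\]
This is at most $1/2$ when $D$ is a sufficiently small constant multiple of $M^{1-2/d}$.

\section{The Precoder}
\label{app:precoder}

We prove Lemma~\ref{lem:precoder}. The construction is expander-based distance amplification \cite{AEL,BGG} followed by random block encoders \cite{Thommesen,Ouyang}. Mittal \textit{et al}.\ used this combination to obtain the same detection property for LDPC codes \cite{MSTW}. We need it for a different base code, so we give a direct proof. It relies on two known results.
\begin{itemize}
\item For every even $h\geq4$, there are $\delta_0>0$ and, at all large lengths divisible by $h$, CSS codes of rate $1-2/h$ and relative distance at least $\delta_0$. Their encoder is a blockwise $[[h,h-2]]$ encoder followed by a constant number of interleaved accumulators and inverse accumulators \cite{Zhang}. Each of the latter is a ladder of CNOT gates and needs one memory qubit, once a reversal of order is absorbed into the interleavers.
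\item For every $\Delta\geq3$ and every large $\nu$, there is a $\Delta$-regular bipartite multigraph with $\nu$ vertices on each side whose normalized second singular value is at most $2/\sqrt\Delta$ \cite{MSS}.
\end{itemize}

Fix $\xi$ with $r<2\xi<r'$. Choose $\gamma>0$ so small that
\[
2(\xi-2\gamma)(1-\gamma)-\gamma\geq r,\qquad(1-\gamma)(1-2\xi-\gamma)\geq1-r'.
\]
Take a base code from the first result with rate at least $1-\gamma$, and assume without loss of generality that $\delta_0\leq\gamma$. Choose $\Delta>4/(\gamma^2\delta_0)$ and a graph from the second result. Put $D=\lceil\xi\Delta\rceil$ and $b=\Delta+1$. Each edge will carry a bundle of $b$ qubits, so that $K'=\nu\Delta b$, with $\nu$ a multiple of $h$.

At most $2^\Delta4^{Db}$ labels on $\Delta$ bundles are supported on $D$ or fewer bundles. By (\ref{eq:hash}), some code on $\Delta$ bundles with $(2D+1)b$ ancillas detects all the non-zero ones, because $2^{\Delta-b}<1$. Its syndrome map is then injective on the labels of any fixed $D$ bundles.

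The precoder applies the base code, divides the output into $\nu$ equal parts, and encodes one part at each left vertex with this block code. It sends the bundles along the edges and applies an independent uniform Clifford unitary at each right vertex. Since $3/\Delta\leq\gamma$, its rate is at least $(1-\gamma)(1-2\xi-\gamma)\geq1-r'$. The two added stages are memoryless.

Fix a label. Let $S$ be the set of right vertices on which it is non-zero, and put $\phi=|S|/\nu$. Call a left vertex \textit{typical} if the fraction of its edges that end in $S$ is within $\gamma$ of $\phi$. By the singular value bound, the squared deviations of these fractions sum to at most $4\nu/\Delta$. Thus fewer than $\delta_0\nu$ left vertices are atypical. Undoing the random unitaries leaves independent, uniform non-zero labels on the vertices of $S$, and zero elsewhere.

Suppose first that $\phi\leq\xi-\gamma$. A typical vertex has at most $D$ non-zero bundles, so that a zero syndrome forces its whole label to vanish. The label reaching the base code then has relative weight less than $\delta_0$, and it cannot be harmful.

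Suppose instead that $\phi>\xi-\gamma$. Each typical vertex has at least $(\xi-2\gamma)\Delta$ edges into $S$. On the labels carried by the edges of $S$, the combined syndrome map of the left vertices therefore has rank at least $2(\xi-2\gamma)(1-\gamma)K'\geq(r+\gamma)K'$. A uniform label on these edges has zero syndrome with probability at most $2^{-(r+\gamma)K'}$. Conditioning on a non-zero label at each vertex of $S$ multiplies this by at most $2^\nu\leq2^{\gamma K'}$. The probability that the label is harmful is thus at most $2^{-rK'}$.

\end{document}
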